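\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof for Stable Fluctuations in the Extremal Process of
Branching Brownian Motion via Wald's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

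\begin{document}
\maketitle

\begin{abstract}
Hartung, Louidor and Wu proved that the $1$-stable fluctuations of the extremal
process of branching Brownian motion on $[-u,\infty)$ are produced by the clusters
with tip near $-\frac{1}{\sqrt2}\log u$. We give a short proof of their theorem which
involves no analysis of the cluster law. The relevant Laplace exponent is, up to an
explicit factor, the mean displacement of one killed Brownian motion, and its expansion
follows by dominated convergence. The argument also evaluates the centering function
and the universal constant in the theorem.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and results}

\subsection{Setup and background}

Consider branching Brownian motion (BBM) started from one particle at the origin,
with standard diffusion and binary splitting at rate $1$. Write $L_t$ for the
population at time $t$, $h_t(x)$ for the height of $x\in L_t$, and call
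$V(x):=\sqrt2\,t-h_t(x)$ its \emph{depth}. With
$\ell_t:=\frac{3}{2\sqrt2}\log(t\vee1)$, the extremal process, the centered maximum
and the derivative martingale are
\begin{equation}
\cE_t:=\sum_{x\in L_t}\delta_{\ell_t-V(x)}\,,\qquad
\wh h^*_t:=\ell_t-\min_{x\in L_t}V(x)\,,\qquad
Z_t:=C_\diamond\sum_{x\in L_t}V(x)\rme^{-\sqrt2V(x)}\,.
\end{equation}
Lalley and Sellke~\cite{LS} showed that $Z_t\to Z\in(0,\infty)$ almost surely.
Building on Bramson's work~\cite{B78,B83}, A\"id\'ekon et al.~\cite{ABBS} and Arguin
et al.~\cite{ABK} proved that, for the right choice of $C_\diamond>0$,
\begin{equation}\label{e:conv}
\big(\cE_t,\,\wh h_t^*,\,Z_t\big)\underset{t\to\infty}{\Longrightarrow}
\big(\cE,\,\max\nolimits_j u^j,\,Z\big)\,,\qquad
\cE=\sum_j\cC^j(\cdot-u^j)\,,
\end{equation}
with the vague topology in the first coordinate. Here, given $Z$, the pairs
$(u^j,\cC^j)$ form a Poisson process of intensity $Z\rme^{-\sqrt2u}\rmd u\otimes\nu$.
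The \emph{cluster law} $\nu$ lives on point measures on $(-\infty,0]$ with an atom at
$0$, and $u^j$ is the \emph{tip} of the $j$-th cluster. Replacing $Z$ by $1$ in the
intensity defines the \emph{unshifted} process $\cE_\circ$. We write
$\cE_\circ(\,\cdot\,;I)$ for the part of $\cE_\circ$ made of the clusters with tip in $I$.

Cortines, Hartung and Louidor~\cite[Proposition~1.5]{CHL} found that, for
$\cC\sim\nu$, the limit
\begin{equation}\label{e:Cstar}
C_\star:=\lim_{v\to\infty}\rme^{-\sqrt2v}\,\bbE\,\cC([-v,0])
\end{equation}
exists in $(0,\infty)$, and showed that $\cE([-u,\infty))$ grows like
$C_\star Zu\rme^{\sqrt2u}$. The fluctuations were then identified by Mytnik,
Roquejoffre and Ryzhik~\cite{MRR}, through a fine analysis of the F-KPP equation. Put
\begin{equation}
b_u:=u+\sqrt2\log u\,,\qquad u_*:=-\tfrac1{\sqrt2}\log u\,,
\end{equation}
and let $(\cR_t)_{t\ge0}$ be the spectrally positive $1$-stable process with
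$\bbE\rme^{-\theta\cR_t}=\rme^{t\theta\log\theta}$, independent of $Z$. Their result
says that $\rme^{-\sqrt2u}\cE_\circ([-u,\infty))-C_\star b_u$ converges in law to a
translate of $\frac{C_\star}{\sqrt2}\cR_1$. Hartung, Louidor and Wu~\cite{HLW} later
determined which clusters are responsible for this limit.

\subsection{Contribution}

The purpose of this note is a short proof of the main theorem of~\cite{HLW}. The
statement below is slightly stronger than Theorem~1.1 there, in which $x^\pm$ are
assumed sublinear and $C_\circ$ is not computed.

\begin{thm}\label{t:main}
Let $x_u^\pm\to\pm\infty$ as $u\to\infty$, and set
$C_\circ:=\frac{C_\star}{\sqrt2}\big(\frac32-\log2\big)$. Then, as $u\to\infty$,
\begin{equation}\label{e:main1}
\rme^{-\sqrt2u}\Big[\cE_\circ\big([-u,\infty);\,u_*+[x_u^-,x_u^+]\big)
-\bbE\,\cE_\circ\big([-u,\infty);\,u_*+[x_u^-,0]\big)\Big]-C_\circ
\Longrightarrow\tfrac{C_\star}{\sqrt2}\cR_1
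\end{equation}
and
\begin{equation}\label{e:main2}
\rme^{-\sqrt2u}\Big[\cE_\circ\big([-u,\infty);\,u_*+[x_u^-,x_u^+]^{\rm c}\big)
-\bbE\,\cE_\circ\big([-u,\infty);\,u_*+(-\infty,x_u^-)\big)\Big]
\overset{\bbP}{\longrightarrow}0\,.
\end{equation}
\end{thm}

Both assertions will be read off a single formula. For $k\in(-\infty,\infty]$ and
$\theta>0$, let
\begin{equation}
S_u(k):=\rme^{-\sqrt2u}\cE_\circ\big([-u,\infty);\,(-\infty,u_*+k]\big)\,,\qquad
\phi_u(\theta,k):=-\theta^{-1}\log\bbE\rme^{-\theta S_u(k)}\,,
\end{equation}
and let $\phi_u(0,k):=\bbE S_u(k)$.

\begin{thm}\label{t:exp}
Let $\chi:=\sqrt2\,C_\star U\rme^{-G^2/2}$, where $U$ is uniform on $[0,1]$ and $G$ is
an independent standard Gaussian. There is $C_0\in\bbR$ such that for all $\theta\ge0$
and $k\in(-\infty,\infty]$, with $k<\infty$ if $\theta=0$,
\begin{equation}\label{e:exp}
\phi_u(\theta,k)-C_\star b_u\underset{u\to\infty}{\longrightarrow}
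C_0-\tfrac{C_\star}{\sqrt2}\,\bbE\log\big(\rme^{-\sqrt2k}+\theta\chi\big)\,.
\end{equation}
\end{thm}

In particular $\bbE S_u(0)=C_\star b_u+C_0+o(1)$. In~\cite{HLW} this expansion is
available only by comparison with~\cite{MRR}; see Remark~1.4 there. With it we also
recover the limit theorem of~\cite{MRR} for half-lines.

\begin{cor}\label{c:MRR}
As $u\to\infty$,
\begin{equation}
\rme^{-\sqrt2u}\cE([-u,\infty))-Z\,(C_\star b_u+C_0+C_\circ)
\Longrightarrow\tfrac{C_\star}{\sqrt2}\cR_Z\,.
\end{equation}
The same holds for $\cE_\circ$, with $1$ in place of $Z$.
\end{cor}

\subsubsection{Heuristic for the $1$-stable law}

Proposition~\ref{p:key} below shows that $\phi_u(\theta,k)$ is proportional to the
mean distance travelled by a Brownian motion which starts near $0$ and is killed at a
soft, slowly moving wall. For $k=\infty$, the wall at time $t$ stands at the level $a$
for which BBM has about $\rme^{\sqrt2u}/\theta$ particles of depth at most $a$. It is
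reached at a time $t$ of order $u^2$, when this number of particles is of order
$u^{-2}\rme^{\sqrt2a}$. The wall is therefore met at
$b_u-\frac1{\sqrt2}\log\theta+O(1)$. The first term is the centering function. The
second, once multiplied by $\theta$, is the $1$-stable exponent.

\subsubsection{Relation to earlier work}

The proof in~\cite{HLW} goes through a limit theorem for the law of atypically large
clusters (Theorem~3.1 there). That theorem rests on the spinal representation of
$\nu$, on ballot estimates for decorated random walks, and on bounds
from~\cite{CHL,HLW24}. None of this is used here, and we do not reprove that theorem.
Our only inputs on BBM are~\eqref{e:conv} and the classical facts listed in
Subsection~\ref{s:classical}; the limit~\eqref{e:Cstar} serves only to name a constant.
We do use McKean's equation, though no analytic estimates for it, so the argument is
tied to branching processes.

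Several ideas are borrowed. Studying $\cE$ through F-KPP solutions with small initial
data goes back to Brunet and Derrida~\cite{BD} and is the basis of~\cite{MRR}.
Brownian motion killed at a rate given by such a solution appears in~\cite{B83,ABBS}.
Wald's identity~\eqref{e:wald} is a probabilistic form, for the difference of two
solutions, of the exact relation of Berestycki, Brunet and Derrida~\cite{BBD} (see
also~\cite{Brunet}), who expand it near the critical exponent to locate the front at
large times. The passage from~\eqref{e:wald} to the mean displacement is the easy
direction of a theorem of Novikov~\cite{Novikov}. Lemma~\ref{l:level}(i) is a special
case of a theorem of Flath~\cite{Flath}, and a version of it is
in~\cite[Section~2.3]{HLW}. We prove it by the usual moment method with absorption, as
used for instance in~\cite{MP}. What we add is the observation that the exact relation,
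applied to data which also encode a restriction on the tips, reduces
Theorem~\ref{t:main} to this law of large numbers.

\paragraph{Organization of the paper}
Section~\ref{s:prelim} collects the preliminary statements.
Section~\ref{s:stable} deduces Theorem~\ref{t:main} and Corollary~\ref{c:MRR} from
Theorem~\ref{t:exp}, which is proved in Section~\ref{s:key}. The appendix contains the
proof of Lemma~\ref{l:level}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and classical facts}\label{s:classical}

The symbol $\lesssim$ denotes inequality up to a constant factor, which may depend on
parameters that have been fixed. We put $c_0:=1/(\sqrt\pi\,C_\diamond)$ and
\begin{equation}
N_t(a):=\#\{x\in L_t:V(x)\le a\}=\cE_t([\ell_t-a,\infty))\,.
\end{equation}
Besides the many-to-one and many-to-two formulas (see, e.g.,~\cite{HR}), which are
written out in~\eqref{e:m1} and~\eqref{e:m2}, we use the following.

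\smallskip\noindent\emph{The additive martingale.}
$M_t:=\sum_{x\in L_t}\rme^{-\sqrt2V(x)}$ is a martingale, and $M_t\to0$ almost
surely~\cite{LS}. Since $\bbE M_t=1$, we have $\bbE N_t(a)\le\rme^{\sqrt2a}$.

\smallskip\noindent\emph{The maximum.}
The family $(\wh h_t^*)_{t\ge0}$ is tight, and
\begin{equation}\label{e:tail}
\bbP\big(\wh h_t^*\ge-y\big)\lesssim1\wedge\rme^{y}\,,\qquad t\ge0,\ y\in\bbR\,.
\end{equation}
Indeed, $\bbP(\wh h_t^*\ge z)\lesssim(1+z)^2\rme^{-\sqrt2z}$ for $t\ge2$ and
$0\le z\le\sqrt t$ by~\cite[Proposition~3]{B78}. For the other $t,z\ge0$ it is enough
that $\bbE N_t(\ell_t-z)\le(t\vee1)^{3/2}\rme^{-\sqrt2z}$.

\smallskip\noindent\emph{McKean's equation}~\cite{McKean}.
For Borel $g:\bbR\to[0,1]$, the function
$q(t,a):=1-\bbE\prod_{x\in L_t}\big(1-g(a-V(x))\big)$ solves, in integral form,
\begin{equation}\label{e:kpp}
\partial_tq=\tfrac12\partial_a^2q-\sqrt2\,\partial_aq+q-q^2\,,\qquad q(0,\cdot)=g\,.
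\end{equation}

\smallskip\noindent\emph{The continuity theorem.}
If real random variables satisfy $\bbE\rme^{-\theta X_u}\to\bbE\rme^{-\theta X}<\infty$
for all $\theta>0$, then $X_u\Rightarrow X$. (The usual theorem on moment generating
functions applies to the laws tilted by $\rme^{-x}$. Undoing the tilt gives vague
convergence to the law of $X$, hence weak convergence.)

\subsection{The Laplace transform of $Z$}

Define
\begin{equation}
\omega(c):=1-\bbE\rme^{-cZ}\,,\qquad
\psi(y):=(\omega^2)'\big(\rme^{\sqrt2y}\big)\,,\qquad B:=\int_\bbR\psi(y)\,\rmd y\,.
\end{equation}
By~\eqref{e:conv}, the left side of~\eqref{e:tail} tends to
$\omega(\rme^{\sqrt2y}/\sqrt2)$, so $\omega(\rme^{\sqrt2y})\lesssim1\wedge\rme^y$.
Concavity gives $c\,\omega'(c)\le\omega(c)$. Hence
$0<\psi(y)\lesssim\rme^{-\sqrt2y}(1\wedge\rme^{2y})\le\rme^{-|y|/2}$, and
$0<B<\infty$. By the chain rule, for $0\le c_1\le c_2$,
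\begin{equation}\label{e:psi}
\rme^{-\sqrt2y}\Big[\omega\big(c_2\rme^{\sqrt2y}\big)^2
-\omega\big(c_1\rme^{\sqrt2y}\big)^2\Big]
=\int_{c_1}^{c_2}\psi\big(y+\tfrac1{\sqrt2}\log c\big)\,\rmd c\,.
\end{equation}
The integral of~\eqref{e:psi} over $y\in\bbR$ is thus $B(c_2-c_1)$.

\subsection{Level sets at diffusive depth}

\begin{lem}\label{l:level}
For $u\ge1$, $s>0$ and $y\in\bbR$, let $X_u(s,y):=\rme^{-\sqrt2u}N_{su^2}(b_u+y)$.
\begin{enumerate}
\item[(i)] For fixed $s$ and $y$,
$X_u(s,y)\to c_0\,s^{-3/2}\rme^{-1/(2s)}\rme^{\sqrt2y}Z$ in probability as $u\to\infty$.
\item[(ii)] Uniformly in $u$, $s$ and $y$,
$\bbE\big[1\wedge X_u(s,y)\big]\lesssim(1+\ell_s)\big(1\wedge\rme^{y-\ell_s}\big)$.
\end{enumerate}
\end{lem}

\section{Stable limit from the Laplace exponent}\label{s:stable}

In this section we assume Theorem~\ref{t:exp}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\theta>0$ and $\theta':=C_\star\theta/\sqrt2$. Since
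$\bbE\log(\theta\chi)=\log(2\theta')-\frac32$,
\begin{equation}\label{e:total}
\log\bbE\rme^{-\theta(S_u(\infty)-\bbE S_u(0))}
=\theta\big[\phi_u(0,0)-\phi_u(\theta,\infty)\big]
\longrightarrow\theta'\log\theta'-C_\circ\theta\,.
\end{equation}
Therefore $S_u(\infty)-\bbE S_u(0)-C_\circ\Rightarrow\frac{C_\star}{\sqrt2}\cR_1$.
For large $u$ this variable is the sum of the left sides of~\eqref{e:main1}
and~\eqref{e:main2}, so it remains to prove~\eqref{e:main2}. The left side there is
almost surely
\[
\big[S_u(\infty)-S_u(x_u^+)\big]+\big[S_u(x_u^-)-\bbE S_u(x_u^-)\big]\,.
\]

The process $k\mapsto S_u(k)$ has independent non-negative increments. Thus, for each
$k\in\bbR$ and all large $u$,
\[
0\le-\log\bbE\rme^{-\theta(S_u(\infty)-S_u(x_u^+))}
\le\theta\big[\phi_u(\theta,\infty)-\phi_u(\theta,k)\big]
\longrightarrow\theta'\,\bbE\log\Big(1+\frac{\rme^{-\sqrt2k}}{\theta\chi}\Big)\,.
\]
Likewise, by Jensen's inequality applied to $S_u(x_u^-)$ and to $S_u(k)-S_u(x_u^-)$,
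\[
0\le\log\bbE\rme^{-\theta(S_u(x_u^-)-\bbE S_u(x_u^-))}
\le\theta\big[\phi_u(0,k)-\phi_u(\theta,k)\big]
\longrightarrow\theta'\,\bbE\log\big(1+\theta\chi\rme^{\sqrt2k}\big)\,.
\]
As $\bbE|\log\chi|<\infty$, the first limit vanishes when $k\to\infty$ and the second
when $k\to-\infty$. Both brackets therefore tend to $0$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:MRR}]
For $\cE_\circ$, combine~\eqref{e:total} with $\bbE S_u(0)=C_\star b_u+C_0+o(1)$.
Given $Z$, passing to $\cE$ multiplies the Poisson intensity, and hence the logarithm
of the Laplace transform, by $Z$.
\end{proof}

\section{The Laplace exponent as a mean displacement}\label{s:key}

We prove Theorem~\ref{t:exp} with $c_0$ in place of $C_\star$, also in the definition
of $\chi$, and check at the end that the two constants agree.

For $\lambda>0$ and $v\in(0,\infty]$, set
\begin{equation}\label{e:Phi}
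\Phi(\lambda,v):=\int_0^v\rme^{-\sqrt2\xi}\,
\bbE\big[1-\rme^{-\lambda\cC([-\xi,0])}\big]\,\rmd\xi\,.
\end{equation}
By the exponential formula for Poisson processes, once $u+u_*+k>0$,
\begin{equation}\label{e:scale}
\phi_u(\theta,k)=\frac{\Phi(\lambda,v)}{\lambda}\qquad\text{for}\qquad
\lambda=\theta\rme^{-\sqrt2u}\,,\quad v=u+u_*+k\,.
\end{equation}

\subsection{Reduction to a killed Brownian motion}

Fix any $\lambda>0$ and $v\in(0,\infty]$. Define
\begin{equation}\label{e:q}
q_\lambda(t,a):=1-\bbE\big[\rme^{-\lambda N_t(a)};\ \wh h_t^*\le v+\ell_t-a\big]\,,
\qquad q_0(t,a):=\bbP\big(\wh h_t^*>v+\ell_t-a\big)\,,
\end{equation}
and $\alpha:=(1-\rme^{-\lambda})(1-\rme^{-\sqrt2v})/\sqrt2$. Let $W$ be a Brownian
motion whose starting point $W_0$ is exponential of rate $\sqrt2$, conditioned to lie
in $[0,v]$. Kill it at rate $(q_\lambda+q_0)(t,W_t)$. That is, let $\tau$ be the first
time at which the integral of this rate reaches an independent standard exponential
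variable.

\begin{prop}\label{p:key}
The time $\tau$ is almost surely finite, $(\tau,W_\tau)$ has density
\begin{equation}\label{e:rho}
\rho(t,a):=\alpha^{-1}\rme^{-\sqrt2a}\big(q_\lambda^2-q_0^2\big)(t,a)\,,
\end{equation}
the variable $W_\tau$ is integrable, and
\begin{equation}\label{e:key}
\Phi(\lambda,v)=\frac{\alpha}{\sqrt{2\pi}\,B}\,\bbE\big[W_\tau-W_0\big]\,.
\end{equation}
\end{prop}

\begin{proof}
\emph{The density.} The functions $q_\lambda$ and $q_0$ solve~\eqref{e:kpp} with
initial data $(1-\rme^{-\lambda})1_{[0,v]}+1_{(v,\infty)}$ and $1_{(v,\infty)}$.
Subtracting the two equations, $w:=\alpha^{-1}\rme^{-\sqrt2a}(q_\lambda-q_0)$ solves
\[
\partial_tw=\tfrac12\partial_a^2w-(q_\lambda+q_0)\,w\,,
\]
and $w(0,\cdot)$ is the density of $W_0$. Since
$0\le q_\lambda-q_0\le1\wedge\lambda\bbE N_t(a)$, we have
$w(t,a)\lesssim1\wedge\rme^{-\sqrt2a}$. The last display is the forward equation of
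the killed motion, and its bounded solution is unique by Gronwall's lemma. Hence
$\bbP(\tau>t,\,W_t\in\rmd a)=w(t,a)\,\rmd a$. Multiplying by the killing rate shows
that $\rho$ is the density of $(\tau,W_\tau)$ on $\{\tau<\infty\}$.

\smallskip\noindent\emph{The tail of $\tau$.} As
$q_\lambda(t,\ell_t+y)\le\bbP(\wh h_t^*\ge-y)$, the bound~\eqref{e:tail} gives
\begin{equation}\label{e:rhobound}
(t\vee1)^{3/2}\rho(t,\ell_t+y)
=\alpha^{-1}\rme^{-\sqrt2y}\big(q_\lambda^2-q_0^2\big)(t,\ell_t+y)
\lesssim\rme^{-|y|/2}\,.
\end{equation}
In particular $\bbE[\rme^{|W_\tau|/4};\,\tau<\infty]\lesssim
\int_0^\infty(t\vee1)^{-3/2}\rme^{\ell_t/4}\rmd t<\infty$. Write
$\Phi=\Phi(\lambda,v)$ and $\beta:=\rme^{-\sqrt2v}/\sqrt2$. Since $\cE$ almost surely
does not charge a given point, \eqref{e:conv} and the exponential formula yield, as
$t\to\infty$,
\[
q_\lambda(t,\ell_t+y)\longrightarrow
1-\bbE\big[\rme^{-\lambda\cE([-y,\infty))};\ \max\nolimits_ju^j\le v-y\big]
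=\omega\big((\beta+\Phi)\rme^{\sqrt2y}\big)\,,
\]
and similarly $q_0(t,\ell_t+y)\to\omega(\beta\rme^{\sqrt2y})$. By~\eqref{e:psi},
\eqref{e:rhobound} and dominated convergence, the density
$\bar\rho(t):=\int\rho(t,a)\,\rmd a$ of $\tau$ satisfies
\begin{equation}\label{e:tautail}
\sup_{t>0}\,t^{3/2}\bar\rho(t)<\infty\,,\qquad
\lim_{t\to\infty}t^{3/2}\bar\rho(t)=B\Phi/\alpha\,.
\end{equation}

\smallskip\noindent\emph{Wald's identity.} For $0<\eps<1/4$, stop the martingale
$\rme^{\eps W_t-\eps^2t/2}$ at $\tau\wedge t$. The event $\{\tau>t\}$ contributes
$\rme^{-\eps^2t/2}\int\rme^{\eps a}w(t,a)\,\rmd a$ to the mean, and this vanishes as
$t\to\infty$ by the bound on $w$. Thus
\begin{equation}\label{e:wald}
\bbE\big[\rme^{\eps W_\tau-\eps^2\tau/2};\ \tau<\infty\big]=\bbE\rme^{\eps W_0}\,.
\end{equation}
Letting $\eps\downarrow0$ gives $\bbP(\tau<\infty)=1$. We can then
rearrange~\eqref{e:wald} as
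\[
\bbE\Big[\rme^{-\eps^2\tau/2}\,\frac{\rme^{\eps W_\tau}-1}{\eps}
-\frac{\rme^{\eps W_0}-1}{\eps}\Big]
=\bbE\,\frac{1-\rme^{-\eps^2\tau/2}}{\eps}
=\int_0^\infty\big(1-\rme^{-s/2}\big)\,\eps^{-3}\bar\rho(s/\eps^2)\,\rmd s\,.
\]
As $\eps\downarrow0$, the left side tends to $\bbE[W_\tau-W_0]$ by dominated
convergence. By~\eqref{e:tautail}, the right side tends to $B\Phi/\alpha$ times
$\int_0^\infty(1-\rme^{-s/2})s^{-3/2}\rmd s=\sqrt{2\pi}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:exp} for $\theta>0$}

Fix $k$, take $\lambda$ and $v$ as in~\eqref{e:scale} with $u$ large, and let
$Y_u:=W_\tau-b_u$. Uniformly for bounded $\theta>0$ we have
$\lambda/\alpha=\sqrt2+O(\rme^{-u})$ and $\bbE W_0\to1/\sqrt2$. So
Proposition~\ref{p:key} reads
\begin{equation}\label{e:phiY}
\phi_u(\theta,k)=\frac{1+O(\rme^{-u})}{2\sqrt\pi\,B}
\Big(b_u+\bbE Y_u-\tfrac1{\sqrt2}+o(1)\Big)\,.
\end{equation}
Moreover, since $\rme^{\sqrt2b_u}=u^2\rme^{\sqrt2u}$, the pair $(\tau/u^2,Y_u)$ has
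density
\begin{equation}\label{e:fu}
f_{u,\theta}(s,y)=\frac{\lambda}{\alpha}\,\rme^{-\sqrt2y}\,
\frac{q_\lambda^2-q_0^2}{\theta}\,.
\end{equation}
Here and below, $q_\lambda$ and $q_0$ without arguments are evaluated at
$(t,a)=(su^2,b_u+y)$. We now fix $\theta$ and find the limit of $\bbE Y_u$.

\smallskip\noindent\emph{Pointwise limit.} Put $\hat y:=y-\frac3{2\sqrt2}\log s$ and
$\kappa:=\rme^{-\sqrt2k}/\sqrt2$. Then $v+\ell_t-a\ge k-\hat y$, with equality when
$t\ge1$. Also $\lambda N_t(a)=\theta X_u(s,y)$. Hence Lemma~\ref{l:level}(i) and the
convergence of $(\wh h_t^*,Z_t)$ in~\eqref{e:conv} give
\begin{equation}\label{e:qlim}
q_\lambda\longrightarrow
\omega\Big(\big(\kappa+\theta c_0\rme^{-1/(2s)}\big)\rme^{\sqrt2\hat y}\Big)\,,\qquad
q_0\longrightarrow\omega\big(\kappa\,\rme^{\sqrt2\hat y}\big)\,.
\end{equation}
By~\eqref{e:psi}, $f_{u,\theta}$ therefore converges pointwise to
\begin{equation}\label{e:f}
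f_\theta(s,y):=\sqrt2\,c_0\,s^{-3/2}\rme^{-1/(2s)}\;
\bbE\,\psi\Big(\hat y+\tfrac1{\sqrt2}
\log\big(\kappa+\theta c_0U\rme^{-1/(2s)}\big)\Big)\,.
\end{equation}

\smallskip\noindent\emph{Domination.} Put $y':=y-\ell_s$. By Lemma~\ref{l:level}(ii)
and~\eqref{e:tail},
\begin{gather*}
0\le q_\lambda-q_0\le\bbE\big[1\wedge\theta X_u(s,y)\big]
\lesssim(1+\ell_s)\big(1\wedge\rme^{y'}\big)\,,\\
q_0\lesssim1\wedge\rme^{\hat y/2}\le(s\wedge1)^{-2/3}\big(1\wedge\rme^{y'/2}\big)\,.
\end{gather*}
Since $q_\lambda^2-q_0^2=(q_\lambda-q_0)^2+2q_0(q_\lambda-q_0)$, it follows that
\[
f_{u,\theta}(s,y)\lesssim\frac{(1+\ell_s)^2}{(s\wedge1)^{2/3}(s\vee1)^{3/2}}\;
\rme^{-\sqrt2y'}\big(1\wedge\rme^{3y'/2}\big)\,.
\]
As $\frac32>\sqrt2$, the right side is integrable in $(s,y)$, even after
multiplication by $1+|y|\le(1+\ell_s)(1+|y'|)$.

\smallskip\noindent\emph{Conclusion.} By dominated convergence, $\iint f_\theta=1$ and
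$\bbE Y_u\to\iint yf_\theta$. Now $(2\pi)^{-1/2}s^{-3/2}\rme^{-1/(2s)}$ is the density
of $G^{-2}$, so the first relation says that
\begin{equation}\label{e:B}
2\sqrt\pi\,B\,c_0=1\,.
\end{equation}
Let $Y$ have density $\psi/B$ and be independent of $(U,G)$. Then~\eqref{e:f} is the
density of
\[
\Big(G^{-2},\ \ Y+\tfrac3{2\sqrt2}\log G^{-2}
-\tfrac1{\sqrt2}\log\frac{\rme^{-\sqrt2k}+\theta\chi}{\sqrt2}\Big)\,.
\]
Consequently, with a finite constant $C_1$ which depends on neither $\theta$ nor $k$,
\begin{equation}\label{e:mean}
\iint yf_\theta(s,y)\,\rmd s\,\rmd y
=C_1-\tfrac1{\sqrt2}\,\bbE\log\big(\rme^{-\sqrt2k}+\theta\chi\big)\,.
\end{equation}
Inserting~\eqref{e:B} and~\eqref{e:mean} in~\eqref{e:phiY} gives~\eqref{e:exp}, with
$C_0:=c_0(C_1-1/\sqrt2)$.\qed

\subsection{Proof of Theorem~\ref{t:exp} for $\theta=0$}

Fix $k<\infty$. To exchange the limits $u\to\infty$ and $\theta\downarrow0$, we need to
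know that $W$ cannot travel far beyond the wall.

\begin{lem}\label{l:over}
Uniformly in $x\ge0$, $\theta>0$ and large $u$, we have
$\bbP(Y_u\ge3x)\lesssim(1+x)\rme^{-x/4}$.
\end{lem}

\begin{proof}
By tightness of $(\wh h_t^*)_{t\ge0}$, there is $K$ such that $2q_0(t,a)\ge1$ whenever
$a\ge v+\ell_t+K$. Let $t_x:=u^2\rme^{x/2}\ge x$. Since
$v+\ell_{2t_x}=b_u+\frac3{4\sqrt2}x+O(1)$, the killing rate is at least $1$ on
$[0,2t_x]\times[b_u+x,\infty)$ once $x$ exceeds a constant, as we may assume.

Let $T$ be the hitting time of $b_u+2x$ by $W$. As $0\le W_0\le v\le b_u$, the
reflection principle gives
$\bbP(T>t_x)\le(b_u+2x)/\sqrt{t_x}\lesssim(1+x)\rme^{-x/4}$. The probability that $W$
leaves $(b_u+x,b_u+3x)$ during $[T,T+x]$ is at most $2\rme^{-x/2}$. A path for which
neither event occurs stays below $b_u+3x$ up to time $T+x$, and it survives that long
with probability at most $\rme^{-x}$.
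\end{proof}

By~\eqref{e:scale} and monotone convergence, as $\theta\downarrow0$,
\begin{equation}\label{e:mono}
\phi_u(\theta,k)\ \uparrow\ \int_0^v\rme^{-\sqrt2\xi}\,\bbE\,\cC([-\xi,0])\,\rmd\xi
=\phi_u(0,k)\,.
\end{equation}
The right side of~\eqref{e:exp} is continuous at $\theta=0$, so the case $\theta>0$
already gives the required lower bound on $\phi_u(0,k)$. For the upper bound it
suffices, by~\eqref{e:mono}, to treat $\phi_u(\theta_u,k)$ for arbitrary positive
$\theta_u\to0$.

Define $f_0$ by~\eqref{e:f}. It is again a probability density, and it
obeys~\eqref{e:mean}. By~\eqref{e:q}, the ratio $(q_\lambda-q_0)/\theta$ is
non-increasing in $\theta$. So for each fixed $\theta>0$, with
$\lambda=\theta\rme^{-\sqrt2u}$,
\[
f_{u,\theta_u}(s,y)\ge\big(\sqrt2+o(1)\big)\,\rme^{-\sqrt2y}\;2q_0\,
\frac{q_\lambda-q_0}{\theta}\,.
\]
Letting $u\to\infty$ by means of~\eqref{e:qlim}, and then $\theta\downarrow0$, we get
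$\liminf_uf_{u,\theta_u}\ge f_0$. Both are probability densities, so
$\iint|f_{u,\theta_u}-f_0|=2\iint(f_0-f_{u,\theta_u})^+\to0$. In particular $Y_u$,
taken with parameter $\theta_u$, converges in law. Lemma~\ref{l:over} for its positive
part and Fatou's lemma for its negative part give
$\limsup_u\bbE Y_u\le\iint yf_0$. By~\eqref{e:phiY}, \eqref{e:B} and~\eqref{e:mean},
this is the required upper bound.

It remains to identify $c_0$. We have just shown that
$\phi_u(0,1)-\phi_u(0,0)\to c_0$. By~\eqref{e:mono} and~\eqref{e:Cstar}, the same
difference tends to $C_\star$. Hence $c_0=C_\star$, in agreement with~\cite{MRR}, and
Theorem~\ref{t:exp} is proved.\qed

\begin{rem}
The exchange of limits takes one line if one quotes the bound
$\bbE\,\cC([-\xi,0])^2\lesssim(1+\xi)\rme^{2\sqrt2\xi}$
of~\cite[Proposition~1.5]{CHL}, since~\eqref{e:Phi} then gives
$0\le\phi_u(0,k)-\phi_u(\theta,k)\lesssim\lambda(1+v)\rme^{\sqrt2v}\lesssim\theta$.
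The argument above keeps the proof independent of such estimates.
\end{rem}

\appendix
\section{Appendix: Proof of the level set estimates}

Under $\bbP_z$, let the initial particle have depth $z>0$. Let $N_t^+(a)$ count the
particles in $N_t(a)$ whose ancestral line has positive depth throughout $[0,t]$. The
maximal inequality for $M$ gives
\begin{equation}\label{e:hit}
\bbP_z\big(N_t^+(a)\ne N_t(a)\big)\le\bbP_z\big(\sup\nolimits_rM_r\ge1\big)
\le\rme^{-\sqrt2z}\,.
\end{equation}
By the many-to-one formula and Girsanov's theorem,
\begin{equation}\label{e:m1}
\bbE_zN_t^+(a)=\int_0^a\rme^{\sqrt2(\xi-z)}p_t(z,\xi)\,\rmd\xi\,,
\end{equation}
where $p_t$ is the transition density of Brownian motion absorbed at $0$:
\begin{equation}\label{e:p}
p_t(z,\xi)=\frac{1-\rme^{-2z\xi/t}}{\sqrt{2\pi t}}\,\rme^{-(\xi-z)^2/(2t)}
\le\frac{z\xi}{t^{3/2}}\,\rme^{-(\xi-z)^2/(2t)}\,.
\end{equation}

We claim that, uniformly in $z,t>0$ and $a\ge1$,
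\begin{equation}\label{e:m1bound}
\bbE_zN_t^+(a)\lesssim(1+z)^2\,\rme^{\sqrt2(a-z)}\,a\,(t\vee a^2)^{-3/2}\,.
\end{equation}
For $t\ge a^2$ this is immediate from~\eqref{e:p}, so let $t<a^2$. If $z>a/4$, it
follows from $\int p_t(z,\xi)\rmd\xi\le1$. If $z\le a/4$, the range $\xi\le a/2$
contributes at most $\rme^{\sqrt2(a/2-z)}$ to~\eqref{e:m1}, while for $a/2<\xi\le a$ we
have $p_t(z,\xi)\le zat^{-3/2}\rme^{-a^2/(32t)}\lesssim za^{-2}$. This proves the claim.

The many-to-two formula, \eqref{e:m1bound} and
$\int_0^\infty p_r(z,\xi)\,\rmd r=2(z\wedge\xi)$ now give, in the same range,
\begin{equation}\label{e:m2}
\begin{split}
\bbE_z\big[N_t^+(a)\big(N_t^+(a)-1\big)\big]
&=2\int_0^t\!\!\int_0^\infty\rme^{\sqrt2(\xi-z)}p_r(z,\xi)
\big(\bbE_\xi N^+_{t-r}(a)\big)^2\,\rmd\xi\,\rmd r\\
&\lesssim a^{-4}\rme^{2\sqrt2a}\,\rme^{-\sqrt2z}
\int_0^\infty\xi(1+\xi)^4\rme^{-\sqrt2\xi}\,\rmd\xi\,.
\end{split}
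\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:level}]
(i) Write $t=su^2$, $a=b_u+y$ and $\gamma:=s^{-3/2}\rme^{-1/(2s)}\rme^{\sqrt2y}$. For
fixed $r,z>0$, by~\eqref{e:m1}, \eqref{e:p} and dominated convergence,
\[
\rme^{-\sqrt2u}\,\bbE_zN^+_{t-r}(a)
=\rme^{\sqrt2(y-z)}\int_0^a\rme^{-\sqrt2\xi}\,u^2p_{t-r}(z,a-\xi)\,\rmd\xi
\longrightarrow\frac{\gamma}{\sqrt\pi}\,z\rme^{-\sqrt2z}\,.
\]
Let $\cF_r$ be the history up to time $r$. Define $\wt X_u$ like $X_u=X_u(s,y)$, but
count only the particles whose ancestral line has positive depth throughout $[r,t]$.
On $\{M_r<1\}$ all depths at time $r$ are positive. On this event, summing
\eqref{e:hit}, the last display and~\eqref{e:m2} over the independent subtrees rooted
in $L_r$ gives
\[
\bbP\big(\wt X_u\ne X_u\,\big|\,\cF_r\big)\le M_r\,,\qquad
\bbE\big(\wt X_u\,\big|\,\cF_r\big)\to c_0\gamma Z_r\,,\qquad
\limsup_{u\to\infty}\mathrm{Var}\big(\wt X_u\,\big|\,\cF_r\big)\lesssim M_r\,,
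\]
with a constant independent of $r$. By Chebyshev's inequality, for each fixed $\eps>0$,
\[
\limsup_{u\to\infty}\bbP\big(|X_u-c_0\gamma Z_r|>\eps\big)\lesssim\bbE[1\wedge M_r]\,.
\]
Now let $r\to\infty$, and recall that $M_r\to0$ and $Z_r\to Z$.

(ii) We may assume that $z:=\ell_s-y>0$. Put $t=su^2$ and $a=b_u+\ell_s$, so that
$N_t(b_u+y)$ has the law of $N_t(a)$ under $\bbP_z$. Note that
$u\le a\lesssim u(1+\ell_s)$, that $t\vee a^2\ge u^2(s\vee1)$, and that
$\rme^{\sqrt2(a-u)}=u^2(s\vee1)^{3/2}$. By~\eqref{e:hit} and~\eqref{e:m1bound},
\[
\bbE\big[1\wedge X_u(s,y)\big]\le\rme^{-\sqrt2z}+\rme^{-\sqrt2u}\,\bbE_zN_t^+(a)
\lesssim(1+\ell_s)(1+z)^2\rme^{-\sqrt2z}\lesssim(1+\ell_s)\,\rme^{-z}\,.\qedhere
\]
\end{proof}

\end{document}
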